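\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ass}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\A{\mathcal A}\def\L{\mathcal L}\def\M{\mathcal M}\def\N{\mathcal N}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\ka{\kappa}\def\la{\lambda}
\def\La{\Lambda}\def\si{\sigma}\def\te{\theta}\def\vp{\varphi}\def\eps{\varepsilon}
\def\bm{\bar\mu}\def\bw{\bar w}\def\tG{\widetilde G}
\def\supp{\operatorname{supp}}\def\Lip{\operatorname{Lip}}\def\dist{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Heavy tails and stable laws for an arbitrary linear part]{Heavy tails and stable laws for iterated Lipschitz maps with an arbitrary linear part}
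\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n=\psi_{\te_n}(X_{n-1})$ be a stochastic recursion on $\R^d$ in which $\psi_\te$ stays at bounded distance from a matrix $M_\te$. The matrices may be reducible, singular or non-proximal. Under Cram\'er's condition with exponent $\al$, and under moment, aperiodicity and nondegeneracy conditions, we prove that $\nu(\{|x|>t\})$ is regularly varying with index $-\al$, where $\nu$ is the stationary law. The tail is a pure power exactly when $\sup_n\E\|M_{\te_n}\cdots M_{\te_1}\|^\al<\infty$. In that case, for contracting maps and $\al\in(0,2]$, the Birkhoff sums converge to an $\al$-stable law. In general the normalized sums are tight and all their limit laws are $\al$-stable. An example shows that they need not converge.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

We give $\R^d$ the Euclidean norm $|\cdot|$ and matrices the operator norm $\|\cdot\|$. Let $\te,\te_1,\te_2,\dots$ be i.i.d., let $(\te,x)\mapsto\psi_\te(x)\in\R^d$ be measurable, and put
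\[
X_0^x=x,\qquad X_n^x=\psi_{\te_n}(X_{n-1}^x),\qquad S_n^x=\sum_{k=1}^nX_k^x .
\]
Throughout, $\nu$ is a stationary law of this chain, and $S$ has law $\nu$ and is independent of $\te$. We study the tail of $S$ and the sums $S_n^x$ when $\psi_\te$ is close to a matrix $M_\te$. The index $\te$ is usually dropped.

Mirek \cite{M} obtained a power tail and a stable limit theorem when $M$ is a similarity. He built on the affine case \cite{BDGHU,BDG} and on Goldie's work \cite{G} in dimension one. For affine maps, power tails are also known for nonnegative matrices \cite{K}, under a density assumption \cite{K,AM}, and for strongly irreducible proximal matrices \cite{GL}. Limit theorems in the last two settings are in \cite{DMMZ,GGL}. Kittle and Kogler \cite{KK} ask how far proximality can be weakened.

Reducible matrices behave differently. For $2\times2$ triangular matrices a power of $\log t$ can appear in the tail \cite{DZ,DM}. In higher dimension the triangular case has been treated when the diagonal entries have distinct exponents \cite{MS}. When exponents coincide, only rough bounds were available; see the introductions of \cite{DZ,DM}. A coincidence of the same kind is left open in \cite{ABB} for maps of the line with two slopes.

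We remove the structural assumptions on $M$. Here is a special case of Theorem \ref{HT}.

\begin{thm}\label{tri}
Let $\psi(x)=Mx+Q$, where $M$ is upper triangular and $(M,Q)$ has a density on the space of such pairs. Suppose that $\max_i\E|M_{ii}|^\al=1$ and that $\E(\|M\|^\be+|Q|^\be)<\infty$, where $0<\al<\be$. Then $t^\al\P(|S|>t)$ is slowly varying and has a limit in $(0,\infty]$, however many indices $i$ attain the maximum.
\end{thm}

Section 2 contains examples. Section 3 proves a renewal theorem for the products of the matrices. Section 4 transfers it to $\nu$, and Section 5 treats the sums.

\subsection{Heavy tail phenomena}
Let $\bm$ be the law of $M$. Put $M_n=M_{\te_n}$, $\Pi_0=I$, $\Pi_n=M_n\cdots M_1$ and
\[
\ka(s)=\lim_{n\to\infty}(\E\|\Pi_n\|^s)^{1/n},\qquad u(t)=\sum_{n\ge0}\P(\|\Pi_n\|>t).
\]
One condition on the products will separate two regimes:
\begin{equation}\tag{B}
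\sup_n\E\|\Pi_n\|^\al<\infty .
\end{equation}

\begin{ass}[\textbf{Shape and moments}]\
\begin{enumerate}
\item[(H1)] There is a random variable $N=N_\te$ such that $|\psi(x)-Mx|\le N$ for all $x\in\supp\nu$.
\item[(H2)] There are $0<\al<\be$ such that $\E\|M\|^\be<\infty$, $\ka(\al)=1$, and $\ka(s)<1$ for $0<s<\al$.
\item[(H3)] Either $\E N^\be<\infty$, or (B) holds and $\E N^\al<\infty$.
\end{enumerate}
\end{ass}

Let $\Gamma$ be the closed semigroup generated by $I$ and $\supp\bm$, and let the algebra $\A$ be its linear span. The \emph{blocks} are the successive quotients of a maximal chain of $\Gamma$-invariant subspaces of $\R^d$. If $\Gamma$ acts on a space $V$, we define $\ka_V$ as we defined $\ka$. A block $V$ is \emph{critical} if $\ka_V(\al)=1$. A number $\la>0$ is a \emph{period} of $V$ if for some $h\in\Gamma$ one of the following holds:
\begin{itemize}
\item $\la h\in\Gamma$, and $h$ acts on $V$ as a nonzero map;
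\item $\la^{-k}h^k$ converges, as $k\to\infty$, to a matrix acting on $V$ as a nonzero map.
\end{itemize}

\begin{ass}[\textbf{Aperiodicity and nondegeneracy}]\
\begin{enumerate}
\item[(H4)] One of the following holds.
\begin{enumerate}
\item[(a)] The periods of each critical block generate a dense subgroup of $\R_+^*$.
\item[(b)] $\Gamma$ is irreducible, and for no real $\tau\ne0$ is there a continuous $H\not\equiv0$ on $\A$ with $\E H(gM)=H(g)$ and $H(rg)=r^{\al+i\tau}H(g)$ for all $g\in\A$, $r>0$.
\end{enumerate}
\item[(H5)] Either $\dist(\cdot,Z)$ is unbounded on $\supp\nu$ for every invariant subspace $Z\ne\R^d$, or $\psi(x)=Mx+Q$ and $\supp\nu$ lies in no affine hyperplane.
\end{enumerate}
\end{ass}

Convergence of measures on a vector space minus the origin means convergence of the integrals of bounded continuous functions vanishing near $0$. Such a measure $\La$ is \emph{homogeneous} if $\La(f(r\,\cdot))=r^\al\La(f)$ for all $r>0$.

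\begin{thm}\label{HT}
Assume (H1)--(H4).
\begin{enumerate}
\item[(i)] The function $t^\al u(t)$ is slowly varying and has a limit $c\in(0,\infty]$. We have $c<\infty$ if and only if (B) holds. This is the case if $\Gamma$ is irreducible.
\item[(ii)] The measures $\P(S/t\in\cdot)/u(t)$ are relatively compact as $t\to\infty$, and all their limit points are homogeneous. Under (B), $t^\al\P(S/t\in\cdot)$ converges.
\item[(iii)] If (H5) also holds, then no limit point is zero, $\P(|S|>t)\asymp u(t)$, and
\[
\P(|S|>t)=t^{-\al}\ell(t)\quad\text{with $\ell$ slowly varying.}
\]
The function $\ell$ has a finite positive limit if (B) holds, and tends to infinity otherwise.
\end{enumerate}
\end{thm}

\subsection{Limit theorem for Birkhoff sums}
\begin{ass}[\textbf{Contraction}]\
\begin{enumerate}
\item[(L)] $\E\Lip(\psi)^\delta<\infty$ for some $\delta>0$, and $\E\log\Lip(\psi_{\te_n}\circ\dots\circ\psi_{\te_1})<0$ for some $n$.
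\end{enumerate}
\end{ass}
Let $\al\le2$. Choose $a_n\to\infty$ such that
\[
nu(a_n)\to1\quad(\al<2),\qquad \frac n{a_n^2}\int_1^{a_n}2\tau u(\tau)\,d\tau\to1\quad(\al=2).
\]
Let $W$ have the law of $\sum_{k\ge0}\Pi_k$ and be independent of $(\te,S)$. Put $\zeta(y)=0$ if $\al<1$, $\zeta(y)=y/(1+|y|^2)$ if $\al=1$, and $\zeta(y)=y$ if $\al>1$. Define
\[
d_n=na_n\,\E\,\zeta\big(W(\psi(S)-MS)/a_n\big).
\]
Thus $d_n=0$ for $\al<1$. For $\al>1$ we have $\E W=(I-\E M)^{-1}$, so $d_n=n\E S$.

\begin{thm}\label{LT}
Assume (H1)--(H4) and (L), with $\al\in(0,2]$. Let $x\in\R^d$.
\begin{enumerate}
\item[(i)] The sequence $(S_n^x-d_n)/a_n$ is tight. Each of its limit laws is $\al$-stable, with a characteristic function $e^{C(v)}$ given by \eqref{C} or \eqref{C2}.
\item[(ii)] Under (B) the whole sequence converges in law. Then $a_n\sim(cn)^{1/\al}$ for $\al<2$, and $a_n\sim(cn\log n)^{1/2}$ for $\al=2$.
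\item[(iii)] Under (H5) the set $\{v:\Re C(v)=0\}$ is a proper subspace, so no limit law is a point mass. If moreover $\Gamma$ is irreducible or $M$ is a similarity, this subspace consists of the $v$ such that $v=y-M^*y$ a.s.\ for some fixed $y$. For similarities it is $\{0\}$.
\end{enumerate}
\end{thm}

One would like the whole sequence to converge in (i) without (B), and likewise in Theorem \ref{HT}(ii). Example 2.4 shows that both statements are false for every $\al<2$.

The results have three limitations. First, (H4)(b) cannot be weakened in the renewal theorem for irreducible $\Gamma$ (Remark \ref{nec}), but we do not claim that (H4)(a) is necessary. Second, when (B) fails we determine $\ell$ only up to constants, through $u$, whereas \cite{DZ,DM} compute it for $2\times2$ triangular matrices. Third, like \cite{M,GGL} and unlike \cite{K,AM}, we use a moment of $M$ of order above $\al$.

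Several ideas in the proofs are borrowed. Proposition \ref{potter} uses P\'olya peaks, in the spirit of Drasin and Shea \cite{DS}. Proposition \ref{hom} adapts the martingale argument of Furstenberg \cite{F} and Guivarc'h and Raugi \cite{GR} to infinite measures. Formula \eqref{goldie} is Goldie's implicit renewal identity \cite{G}. The series $W$ and the function $h_n$ of Section 5 come from \cite{BDG,M,GGL}, though we use no spectral theory. Standard facts on regular variation are in \cite{BGT}.

\section{Examples}

\subsection{Similarities}
In \cite{M}, $\Gamma=\R_+^*\times K$ with $K$ a closed group of orthogonal matrices. Every $\la$ is then a period, and $\E\|\Pi_n\|^\al=1$. Condition (L) follows from the bound $\Lip(\psi)\le\|M\|$ assumed there. So our theorems apply, and the conditions of \cite{M} on the dilated maps $t\psi(\cdot/t)$ are not needed. Section 4 shows that the tail measure is nonzero exactly when $\supp\nu$ is unbounded, without the extra moment comparisons of \cite{M}. For criteria of this kind in dimension one, see \cite{BD,ABB}.

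\subsection{Irreducible and triangular matrices}
Let $d\ge2$ and let $\Gamma\subseteq Gl(\R^d)$ be strongly irreducible and proximal. The moduli of the dominant eigenvalues of proximal elements generate a dense subgroup of $\R_+^*$ \cite{GU}. Their squares are periods, so (H4)(a) holds.

Degenerate directions in Theorem \ref{LT}(iii) occur even here; compare Theorem 1.1(4) in the arXiv version of \cite{GGL}. Indeed, if $X_n=(Y_n,Y_{n-1})$ comes from a second order autoregression with random coefficients, the sums telescope in the direction $(1,-1)$.

Condition (H4)(a) also holds whenever $\Gamma$ has interior points in $\A$, since all $\la$ near $1$ are then periods. By Steinhaus' theorem this covers the matrices of Theorem \ref{tri}. For them $\ka(s)=\max_i\E|M_{ii}|^s$, and (H2) and (H5) follow from the existence of a density.

\subsection{Two slopes}
Let $d=1$. Suppose that $\psi(x)$ is within $N$ of $A_1x$ for $x\ge0$ and of $A_2x$ for $x\le0$, where $A_1>0$ and $\P(A_2<0)>0$. The case $\E A_1^\al=\E(A_2^+)^\al=1$ is left open in \cite{ABB}. The chain $(X_n^+,X_n^-)$ lives on the coordinate axes, and it satisfies (H1) with
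\[
M=\begin{pmatrix}A_1&A_2^-\\0&A_2^+\end{pmatrix},\qquad\E\|\Pi_n\|^\al\ge n\,\E(A_2^-)^\al .
\]
Suppose that $(A_1,A_2)$ has a density, that $A_1,A_2,N\in L^\be$, and that $\supp\nu$ is unbounded below. Then Theorem \ref{HT} gives $\P(|S|>t)=t^{-\al}\ell(t)$, with $\ell$ slowly varying and $\ell(t)\to\infty$.

\subsection{Subsequences are needed}
Fix $\al<\be<b<2$ and numbers $x_1\ge10^{2/b}$, $x_{k+1}\ge e^{x_k}+x_k^2$. For $j=1,2$, let $\xi_j$ take each of the values $\pm x_k$ with probability $x_k^{-b}$ for $k\equiv j\pmod2$, and let $\xi_j=0$ otherwise. Let $R$ be lognormal with $\E R^\al=1$, and let $Q$ be standard Gaussian in $\R^4$. All these variables are independent. Put $\psi(x)=Mx+Q$, where
\[
M=R\begin{pmatrix}1&\xi_1\\0&1\end{pmatrix}\oplus R\begin{pmatrix}1&\xi_2\\0&1\end{pmatrix}.
\]
Here $\ka(s)=\E R^s$ for $s\le\be$, and $\Gamma$ contains all positive scalars. So (H1)--(H5) and (L) hold, both for $\psi$ and for each of its two planar components.

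Let $u_j$ be the function $u$ of the $j$-th component, and let $\Sigma_{j,n}$ be a sum of $n$ independent copies of $\xi_j$. For $s$ just below $\al$,
\[
\M_j(s):=s\int_0^\infty t^{s-1}u_j(t)\,dt\asymp\sum_n(\E R^s)^n\,\E(1+|\Sigma_{j,n}|)^s .
\]
Take $k\equiv j$ large, $m=x_k^b$ and $s=\al-1/m$, so that $1-\E R^s\asymp1/m$. For $m\le n\le2m$, L\'evy's inequality bounds $\P(|\Sigma_{j,n}|\ge x_k)$ away from zero. Hence $\M_j(s)\ge c_0mx_k^s$ with $c_0>0$. For the other index $j'$, we separate the atoms below $x_k$ from those above it and get
\[
\E|\Sigma_{j',n}|^s\le C(x_{k-1}^sn^{s/2}+nx_{k+1}^{s-b}).
\]
Since $b<2$, this gives $\M_{j'}(s)=o(mx_k^s)$. Therefore both $u_1/u_2$ and $u_2/u_1$ are unbounded at infinity.

By Theorem \ref{HT}(iii), the tails of the two components of $S$ are comparable to $u_1$ and $u_2$. So the law of $S/|S|$ given $|S|>t$ concentrates on the first plane along one sequence of $t$, and on the second plane along another. Choose $n$ with $a_n\sim t$ along these sequences, and apply Theorem \ref{LT} to $\psi$ and to its components. We obtain two limit laws, neither a point mass, carried by translates of the two planes. By convergence of types, no centering and scalar normalization makes $S_n^x$ converge to anything but a point mass.

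\section{The potential of the matrix walk}

In this section we assume (H2). Let $U=\sum_{n\ge0}\bm^{*n}$, viewed on $\A\setminus\{0\}$, and put
\[
U_t(f)=\frac1{u(t)}\int f(g/t)\,U(dg),\qquad\M(s)=\sum_{n\ge0}\E\|\Pi_n\|^s=s\int_0^\infty t^{s-1}u(t)\,dt .
\]
For $0<s<\al$ we have $\M(s)<\infty$, so $u(t)\le C_st^{-s}$ for all $t>0$. By submultiplicativity $\E\|\Pi_n\|^\al\ge1$, so $\M(\al)=\infty$. Hence $t^{s'}u(t)$ is unbounded at infinity for every $s'>\al$. In particular $u>0$ and $\Gamma$ is unbounded.

Each $\ka_V$ is convex on $(0,\be]$, and it is the maximum of the corresponding functions of the composition factors of $V$ (compare \cite{FK}). Indeed, an entry of a product of $n$ block triangular matrices is a sum of polynomially many terms. Each term consists of boundedly many independent runs of diagonal blocks, separated by single off-diagonal factors.

A measure $\L$ on $\A\setminus\{0\}$ is \emph{left invariant} if $\int\E f(Mg)\L(dg)=\L(f)$ for all $f\ge0$ with $f(0)=0$. Right invariance is defined with $gM$.

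\subsection{Potter bounds}
\begin{lem}\label{root}
Let $0<p<\be$. If $\L\ne0$ is left invariant and $\L(\|g\|>r)\le Cr^{-p}$ for all $r>0$, then $\ka_V(p)=1$ for some block $V$.
\end{lem}
\begin{proof}
The span $E$ of the ranges of the matrices in $\supp\L$ is $\Gamma$-invariant. By invariance, $\L(\|g\|>r)\le Cr^{-p}\E\|\Pi_n|_E\|^p$ for all $n$. Hence $\ka_E(p)\ge1$.

Let $0<p'<p$ and $O=\{g\in\supp\L:\|g\|>\eps\}$, with $\eps$ so small that the ranges of the elements of $O$ span $E$. By compactness of the sphere, $\int_O\|ag\|^{p'}\L(dg)\ge c_0\|a|_E\|^{p'}$ for all matrices $a$, with $c_0>0$. So
\[
\infty>\int(\|g\|^{p'}-1)^+\L(dg)=\int\E(\|\Pi_ng\|^{p'}-1)^+\L(dg)\ge c_0\E\|\Pi_n|_E\|^{p'}-\L(O).
\]
Thus $\ka_E(p')\le1$, and $\ka_E(p)=1$ by continuity.
\end{proof}

\begin{prop}\label{potter}
For all $0<s<\al<s'$ there is $C$ such that
\[
u(t\rho)\le C\max(\rho^{-s},\rho^{-s'})\,u(t),\qquad t\ge1,\ \rho>0 .
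\]
\end{prop}
\begin{proof}
For each block $V$, the convex function $\ka_V$ is less than $1$ on $(0,\al)$, so it takes the value $1$ at most once. Decreasing $s'$, we may assume that $s'<\be$ and $\ka_V(s')\ne1$ for all blocks. Put
\[
m(\rho)=\min(\rho^s,\rho^{s'}),\qquad u^*(t)=\sup_{\rho>0}m(\rho)u(t\rho)\le Ct^{-s}.
\]
If the claim fails, then $u(t_k)/u^*(t_k)\to0$ for some $t_k\to\infty$. Choose $\tau_k=t_k\rho_k$ with $m(\rho_k)u(\tau_k)\ge u^*(t_k)/2$. Then
\[
2\tau_k^{s'}u(\tau_k)\ge t_k^{s'}u^*(t_k)\ge\sup_{\tau\le t_k}\tau^{s'}u(\tau)\to\infty,
\]
so $\tau_k\to\infty$. Moreover,
\begin{equation}\label{peak}
\frac{u(\tau_kr)}{u(\tau_k)}\le\frac{2m(\rho_k)}{m(\rho_kr)}\le\frac2{m(r)},\qquad r>0 .
\end{equation}
Along a subsequence, $\rho_k\to\rho\in[0,\infty]$ and $U_{\tau_k}\to\L$, with $\L(\|g\|\ge1)\ge1$.

For $f\in C_c(\A\setminus\{0\})$, the function $\E f(Mg)$ is continuous and $O(\min(1,\|g\|^\be))$. By \eqref{peak} we may pass to the limit in $U=\delta_I+\bm*U$. So $\L$ is left invariant.

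If $\rho=\infty$, then \eqref{peak} gives $\L(\|g\|>r)\le2r^{-s}$. If $\rho=0$, it gives $\L(\|g\|>r)\le2r^{-s'}$. If $0<\rho<\infty$, then $u(t_k)/u(\tau_k)\to0$. In that case $\L$ has bounded support, and again $\L(\|g\|>r)\le Cr^{-s'}$. Each case contradicts Lemma \ref{root}.
\end{proof}

Consequently $(U_t)$ is relatively compact as $t\to\infty$. Convergence along a sequence extends to continuous functions that are $O(\min(\|g\|^\ga,\|g\|^{\ga'}))$ for some $\ga<\al<\ga'$. As in the proof above, every limit point $\L$ is nonzero, left invariant and right invariant. It also satisfies
\begin{equation}\label{sub}
\L(\|g\|>r)\le C_\eps r^{-\al}e^{\eps|\log r|}\qquad\text{for all }r,\eps>0 .
\end{equation}

\subsection{Homogeneity}
\begin{prop}\label{hom}
Under (H4), every left invariant $\L\ne0$ satisfying \eqref{sub} is homogeneous.
\end{prop}
\begin{proof}
\emph{Step 1. A Harnack inequality.} By \eqref{sub} there is a concave nondecreasing function $\omega$ on $[0,\infty)$, with $\omega(0)=0$, $\omega'\le\al/2$ and $\omega(x)=o(x)$, such that
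\[
w(g)=\|g\|^\al e^{-\omega(|\log\|g\||)}
\]
is $\L$-integrable. Put $\bw(r)=r^\al e^{\omega(|\log r|)}$, and let both functions vanish at $0$. Then $w$ increases with $\|g\|$, and $\bw$ is increasing and submultiplicative. Also $w(rg)\le\bw(r)w(g)$ and $w(g+g')\le C(w(g)+w(g'))$.

Fix $f\in C_c(\A\setminus\{0\})$. Below, $\vp$ stands for $f$ or $w$. For $a\in\A$ put
\[
G_\vp(a)=\int\vp(ag)\L(dg),\qquad G=G_w .
\]
Then $|G_\vp|\le CG$ and $\E G_\vp(aM)=G_\vp(a)$. For each $\eta>0$ we have $|\vp(g')-\vp(g)|\le\eta w(g)+C_\eta w(g'-g)$. To see this, distinguish whether or not $\|g'-g\|/\|g\|$ is small. Hence
\begin{equation}\label{mod}
|G_\vp(a')-G_\vp(a)|\le\eta G(a)+C_\eta G(a'-a).
\end{equation}

Choose a basis $(h_i)$ of $\A$ with $h_i\in\supp\bm^{*n_i}$. If each $h_i'$ lies in a small neighbourhood $O_i$ of $h_i$, then any $b\in\A$ can be written as $\sum c_ih_i'$ with $|c_i|\le C\|b\|$. So $G(ab)\le C\bw(\|b\|)\sum_iG(ah_i')$. Average over $h_i'\in O_i$ with respect to $\bm^{*n_i}$ and use harmonicity. This gives
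\begin{equation}\label{har}
G(ab)\le C\bw(\|b\|)G(a),\qquad a,b\in\A .
\end{equation}

\emph{Step 2. Limits along the walk.} Let $B_n=M_1\cdots M_n$. Let $\Q$ be the law of $(M_k)_{k\ge1}$ whose density on $\si(M_1,\dots,M_n)$ is $G(B_n)/G(I)$. For $r>0$, the sequence $Y_n=G_\vp(rB_n)/G(B_n)$ is a bounded $\Q$-martingale. Thus $\sum_n\E_\Q(Y_{n+j}-Y_n)^2<\infty$ for each $j$. It follows that, $\Q$-a.s.,
\begin{equation}\label{incr}
\frac1{G(B_n)}\int|G_\vp(rB_nh)-Y_nG(B_nh)|\,\bm^{*j}(dh)\to0 .
\end{equation}
Fix a path on which $Y_n$ converges and \eqref{incr} holds, for both $\vp$, all $j$ and all rational $r$.

By \eqref{mod} and \eqref{har}, the functions $b\mapsto G_\vp(B_nb)/G(B_n)$ are locally bounded and equicontinuous. Along a subsequence they converge locally uniformly to functions $\tG_\vp$. Write $\tG=\tG_w$. The limits satisfy \eqref{mod} and \eqref{har}, and they are harmonic by dominated convergence. Put $y_\vp(r)=\tG_\vp(rI)$. Then $y_w(1)=1$ and $1/\bw(1/r)\le y_w(r)\le\bw(r)$. By \eqref{incr} and continuity,
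\begin{equation}\label{sep}
\tG_\vp(rh)=y_\vp(r)\tG(h),\qquad h\in\Gamma,\ r>0 .
\end{equation}
It suffices to prove that $y_f(r)=r^\al y_f(1)$. Indeed, for rational $r$, $y_f(r)$ is the limit of a bounded martingale with mean $\L(f(r\,\cdot))/G(I)$.

\emph{Step 3. The case (H4)(a).} The set $\N=\{\tG=0\}$ is a right ideal of $\A$. Let $\|b\|_Y$ be the norm of right multiplication by $b$ on $Y=\A/\N$. Then $\tG(b)\le C\bw(\|b\|_Y)$, so
\[
1=\E\tG(B_n)\le C\,\E\bw(\|B_n\|_Y)\qquad\text{for all }n .
\]
The composition factors of $Y$ are duals of blocks. If none were critical, we would have $\ka_Y(\al\pm\eps)<1$ for small $\eps$, and the right side would tend to $0$. So some factor is dual to a critical block $V$. Since $\Gamma$ spans $\A$, whenever $\pi\in\A$ acts on $V$ as a nonzero map there is $a\in\Gamma$ with $a\pi\notin\N$.

Let $\la$ be a period of $V$. We claim that there are $b_k,b_k'\in\Gamma$ with
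\begin{equation}\label{close}
\tG(b_k)>0,\qquad\tG(b_k'-\la b_k)=o(\tG(b_k)).
\end{equation}
For a period of the first kind, take $\pi=h$, $b_k=ah$ and $b_k'=\la ah$. For a period of the second kind, let $\pi=\lim\la^{-k}h^k$, $b_k=ah^k$ and $b_k'=b_{k+1}$. Powers of a matrix converge exponentially fast if they converge at all. So $\|b_k'-\la b_k\|\le C(\vartheta\la)^k$ for some $0<\vartheta<1$. Also $\bw(\la^{-k})\tG(b_k)\ge\tG(\la^{-k}b_k)\to\tG(a\pi)>0$. Hence, for large $k$,
\[
\frac{\tG(b_k'-\la b_k)}{\tG(b_k)}\le C\bw(\vartheta^k\la^k)\bw(\la^{-k})=\vartheta^{\al k}e^{o(k)}\to0 .
\]
This proves \eqref{close}.

By \eqref{mod}, \eqref{sep} and \eqref{close}, $y_\vp(r)\tG(b_k')/\tG(b_k)\to y_\vp(\la r)$. Taking $\vp=w$ and $r=1$ identifies the limit of the ratio, so $y_\vp(\la r)=y_w(\la)y_\vp(r)$. In particular $y_w(\la)^k=y_w(\la^k)\le\bw(\la^k)$ for all $k\in\mathbb Z$, which forces $y_w(\la)=\la^\al$. The periods generate a dense subgroup, and $y_f$ is continuous. Hence $y_f(r)=r^\al y_f(1)$.

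\emph{Step 4. The case (H4)(b).} Now $\A$ is a simple algebra. So for $\|a\|=1$ we can write $I=\sum b_iac_i$. By compactness, the number of terms and the norms of the $b_i,c_i\in\A$ may be taken uniformly bounded. Since $G(ba)\le\bw(\|b\|)G(a)$, \eqref{har} gives $G(a)\asymp G(\|a\|I)$ on $\A$. Passing to a further subsequence, let $B_n/\|B_n\|\to z$. Then $\tG(b)\asymp y_w(\|zb\|)$.

Let $\mathcal R$ be the set of positive values of $\|zh\|$, $h\in\Gamma$. By \eqref{sep},
\[
y_w(r\rho)\asymp y_w(r)y_w(\rho)\qquad\text{uniformly in }r>0,\ \rho\in\mathcal R .
\]
Iterating this and using $y_w(\rho^k)=\rho^{\al k}e^{o(k)}$, we get $y_w(\rho)\asymp\rho^\al$ on $\mathcal R$. The set of $a$ for which $a\Gamma$ is bounded is a proper two-sided ideal, hence zero. By compactness there is a finite subset of $\Gamma$ which contains, for each $a\ne0$, an $h$ with $\|ah\|>2\|a\|$. So $\log\mathcal R$ has bounded gaps in $[0,\infty)$. It follows that $y_w(r)\asymp r^\al$, first for $r\ge1$ and then for all $r>0$. Thus $\tG(b)\asymp\|zb\|^\al$.

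Put $F_b(x)=e^{-\al x}\tG_f(e^xb)$ for $x\in\R$. By \eqref{mod}, $F_b$ is bounded, and in the supremum norm it depends only on $zb$ and does so continuously. In particular $F_I$ is uniformly continuous. For $h\in\Gamma$ with $\rho=\|zh\|>0$, \eqref{sep} reads
\[
F_I(x-\log\rho)=\frac{\rho^\al}{\tG(h)}F_{h/\rho}(x).
\]
So the translates $F_I(\cdot-x_0)$, $x_0\ge0$, form a totally bounded set. Hence $F_I$ is almost periodic.

If $F_I$ is not constant, then the mean of $e^{-i\tau x}F_I(x)$ is nonzero for some $\tau\ne0$. By the Arzel\`a--Ascoli theorem, $T^{-1}\int_0^Te^{-i\tau x}F_b(x)\,dx$ converges locally uniformly in $b$ along some sequence $T\to\infty$. The limit is a function $H(b)$ of the kind excluded by (H4)(b). So $F_I$ is constant, as required.
\end{proof}

From now on we assume (H4). Every limit point of $(U_t)$ is homogeneous, so it gives no mass to spheres. Hence $u$ is regularly varying with index $-\al$. In polar coordinates,
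\[
\L(f)=\int\!\!\int_0^\infty f(rg)\,\frac{dr}{r^{\al+1}}\,\si(dg),
\]
where $\si$ is a measure of mass $\al$ on $\{\|g\|=1\}$. For continuous $F$ that is positively homogeneous of degree $\al$, invariance of $\L$ gives
\begin{equation}\label{inv}
\int\E F(Mg)\,\si(dg)=\si(F)=\int\E F(gM)\,\si(dg).
\end{equation}

\subsection{The renewal theorem}
\begin{prop}\label{ren}
The limit $c=\lim t^\al u(t)$ exists in $(0,\infty]$. It is finite if and only if (B) holds, and then $U_t$ converges.
\end{prop}
\begin{proof}
Suppose that along one sequence $U_t\to\L$ and $t^\al u(t)\to c\in[0,\infty]$. Let $\L'$, $\si'$ and $c'$ belong to a second such sequence. Take $F$ as in \eqref{inv} and put $H(g)=\int F(hg)\si'(dh)$. Then $\E H(Mg)=H(g)$.

Let $\chi$ be continuous on $[0,\infty)$, with compact support and equal to $1$ on $[0,1]$. Put $\phi(g)=H(g)\chi(\|g\|)$ and
\[
\Delta(g)=\phi(g)-\E\phi(Mg)=\E\big[H(Mg)\big(\chi(\|g\|)-\chi(\|Mg\|)\big)\big].
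\]
This function is continuous and $O(\min(1,\|g\|^\be))$. Since $U=\delta_I+\bm*U$,
\begin{equation}\label{flux}
\si'(F)=H(I)=t^\al u(t)\,U_t(\Delta),\qquad t\ge1 .
\end{equation}
Along the first sequence, $U_t(\Delta)\to\L(\Delta)$. Since $\int_0^\infty(\chi(r)-\chi(ar))\,dr/r=\log a$,
\[
\L(\Delta)=\iint\E\big[F(hMg)\log\|Mg\|\big]\si'(dh)\si(dg)=:T(F).
\]
Exchanging left and right gives $\si(F)=t^\al u(t)(T'(F)+o(1))$ along the second sequence. Here $T'$ is defined like $T$, with $\log\|hM\|$ in place of $\log\|Mg\|$.

We claim that $T=T'$. Put
\[
K(h,g)=F(hg)\log\frac{\|hg\|}{\|h\|\|g\|},
\]
with $K=0$ if $hg=0$. This function is continuous and homogeneous of degree $\al$ in each variable. By \eqref{inv}, $\E K(h,Mg)$ and $\E K(hM,g)$ have the same integral against $\si'\otimes\si$. The difference of these two integrals is $T'(F)-T(F)$, which proves the claim.

With $F=\|\cdot\|^\al$ we get $\al/c=T(F)=\al/c'$. So $c=c'>0$. If $c<\infty$, then $\si'(F)=cT(F)=\si(F)$ for all $F$, and $U_t$ converges.

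It remains to compare with (B). As $s\uparrow\al$, $(\al-s)\M(s)\to\al c$. Under (B), H\"older's inequality between the exponents $\al/2$ and $\al$ gives $\E\|\Pi_n\|^s\le C\varrho^{n(\al-s)}$ with $\varrho<1$. So $c<\infty$.

Conversely, let $c<\infty$ and $e_k=\E\|\Pi_k\|^\al$. For $k\le n$ and any $A>0$,
\[
\|\Pi_k\|^\al\le e^A\|\Pi_k\|^{\al-1/n}+e^{-An(\be-\al)}\|\Pi_k\|^\be .
\]
For a large fixed $A$, the last term has mean at most $1$. Hence $\sum_{k\le n}e_k\le e^A\M(\al-1/n)+n+1\le Cn$ for large $n$. Finally $\sqrt{e_n}\le\sqrt{e_ke_{n-k}}\le(e_k+e_{n-k})/2$. Averaging over $k$ gives (B).
\end{proof}

\begin{rem}\label{nec}
Suppose that a function $H$ as in (H4)(b) exists. Replacing it by $H(a\,\cdot)$, we may assume $H(I)\ne0$. The right-handed version of \eqref{flux} then reads $t^{-i\tau}H(I)=t^\al u(t)U_t(\Delta)$. Proposition \ref{potter} does not use (H4), so convergence of $t^\al U(t\,\cdot)$ would make the right side converge. This is impossible.
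\end{rem}

Under (B) put $q=\al$. Otherwise let $q\in(\al,\be)$ be as close to $\al$ as later estimates require. In both cases $\E N^q<\infty$ by (H3). Propositions \ref{potter} and \ref{ren} give $u(t\rho)\le C\max(\rho^{-s},\rho^{-q})u(t)$ for $t\ge1$. Thus, for $0<\ga<\al\le q<\ga'$ and $m(r)=\min(r^\ga,r^{\ga'})$,
\begin{equation}\label{dom}
\int m(R\|g\|)\,U_t(dg)=\int_0^\infty m'(\rho)\frac{u(t\rho/R)}{u(t)}\,d\rho\le CR^q,\qquad R,t\ge1 .
\end{equation}

\section{The tail measure}

The stationary chain satisfies $|X_n|\le\|\Pi_n\||X_0|+\sum_{k\le n}\|M_n\cdots M_{k+1}\|N_{\te_k}$. The first term tends to $0$ in probability, and the sum is bounded in $L^s$ for $s<\al$. Hence $\E|S|^s<\infty$ for all $s<\al$. We write
\[
J(H)=\E\big[H(\psi(S))-H(MS)\big].
\]
In this section $\ga=\min(1,\al/2)$ and $q<\al+\ga$.

\begin{prop}\label{tail}
We have $\P(|S|>t)\le Cu(t)$. If $U_{t_k}\to\L$, then $\P(S/t_k\in\cdot)/u(t_k)\to\La$, where
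\[
\La(f)=J(H_f),\qquad H_f(x)=\int f(gx)\L(dg),
\]
for bounded Lipschitz $f$ vanishing near $0$. The measure $\La$ is homogeneous, and it satisfies $\int\E f(Mx)\La(dx)=\La(f)$. Moreover,
\begin{equation}\label{mass}
\La(|x|>1)=\frac{J(H)}\al,\qquad\text{where }H(x)=\int|gx|^\al\si(dg).
\end{equation}
\end{prop}
\begin{proof}
The function $V(x)=\int f(gx/t)U(dg)$ is $O(|x|^s)$ for $s<\al$, and $V(x)-\E V(Mx)=f(x/t)$. Since $\psi(S)$ has law $\nu$,
\begin{equation}\label{goldie}
\frac{\E f(S/t)}{u(t)}=\E\int\big[f(g\psi(S))-f(gMS)\big]U_t(dg).
\end{equation}
Put $b=1+N$ and $R=b+|MS|$. The integrand vanishes unless $R\|g\|\ge c_f>0$, and it is $O(\min(1,b\|g\|))$. So it is at most $C(b/R)^\ga m(R\|g\|)$ in modulus. By \eqref{dom}, the inner integral is at most $Cb^\ga R^{q-\ga}$. This is integrable, because $N,\|M\|\in L^q$, $q-\ga<\al$, and $S$ is independent of $\te$.

This proves the upper bound. Together with Proposition \ref{potter}, it gives relative compactness, and dominated convergence identifies the limit. Homogeneity follows from $H_{f(r\cdot)}=r^\al H_f$. Radial functions $f$ give \eqref{mass}.

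Finally, $\P(N>\eps t)=o(t^{-\al})=o(u(t))$ for every $\eps>0$. Hence $\E f(\psi(S)/t)-\E f(MS/t)=o(u(t))$. Since $\E f(Mx)=O(\min(1,|x|^\be))$, we may pass to the limit, and $\La$ is invariant.
\end{proof}

\begin{lem}\label{pos}
Let $H(x)=\int|Ax|^\al\varsigma(dA)$, where $\varsigma$ is a finite measure on a bounded set of linear maps. Suppose that $\E H(Mx)=H(x)$ for all $x$. Then $Z=\{H=0\}$ is an invariant subspace. We have $J(H)>0$ if $\dist(S,Z)$ is unbounded, and $J(H)=0$ otherwise. If $\psi(x)=Mx+Q$, the second case occurs only when $S$ is a.s.\ constant modulo $Z$.
\end{lem}
\begin{proof}
The first assertion is clear. Write $|x|_Z=\dist(x,Z)$, so that $H(x)\asymp|x|_Z^\al$, and let $PF(x)=\E F(\psi(x))$. Fix $p\in(\al-\ga,\al)$ and put $K(x)=\sum_{n\ge0}\E|\Pi_nx|_Z^p$. Then $K(x)\asymp|x|_Z^p$ and $\E K(Mx)=K(x)-|x|_Z^p$.

For $F\in\{H,K\}$ we have $|F(y+z)-F(y)|\le C|z|^\ga(1+|y|_Z+|z|)^{\al-\ga}$. So, on $\supp\nu$,
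\[
|PF(x)-\E F(Mx)|\le C(1+|x|_Z)^{\al-\ga}.
\]
In particular $J(H)=\nu(PH-H)$. This vanishes if $|S|_Z$ is bounded.

Let $\Phi=H-K-A_0$, where $A_0>0$ is a constant. On $\supp\nu$,
\[
P\Phi-\Phi\ge|x|_Z^p-C(1+|x|_Z)^{\al-\ga},
\]
and this is at least $1$ when $|x|_Z$ exceeds some $R_0$. Choose $A_0$ so that $\Phi\le0$ on $\{|x|_Z\le R_0\}$. Then $P\Phi^+-\Phi^+\ge\mathbf 1_{\{\Phi>0\}}$ on $\supp\nu$. The function $H-\Phi^+=\min(H,K+A_0)$ is $\nu$-integrable, so
\[
J(H)=\nu(P\Phi^+-\Phi^+)\ge\nu(\Phi>0).
\]
This is positive if $|S|_Z$ is unbounded.

Now let $\psi$ be affine and $|S|_Z$ bounded. Start the chain from two independent copies $S,S'$ and use the same maps for both. The difference at time $n$ is $\Pi_n(S-S')$. So $H(\Pi_n(S-S'))$ is uniformly bounded, has constant mean, and tends to $0$ in probability. Hence $S-S'\in Z$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HT}]
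The function $H$ in \eqref{mass} is not identically zero, and $\E H(Mx)=H(x)$ by \eqref{inv}. If $\Gamma$ is irreducible, then $Z=\{0\}$. So $\E|\Pi_nx|^\al\asymp|x|^\al$ uniformly in $n$, which is (B). The rest of (i) and (ii) follows from Section 3 and Proposition \ref{tail}.

Under (H5), Lemma \ref{pos} shows that every limit point $\La$ is nonzero. Hence $\P(|S|>t)\asymp u(t)$. Also, every sequence $t\to\infty$ has a subsequence along which
\[
\frac{\P(|S|>rt)}{\P(|S|>t)}\to\frac{\La(|x|>r)}{\La(|x|>1)}=r^{-\al}.
\]
So $\ell$ is slowly varying. The last assertion follows from (i) and (ii).
\end{proof}

If $M$ is a similarity, then $\si$ is carried by orthogonal matrices and $Z=\{0\}$. So $\La\ne0$ exactly when $\supp\nu$ is unbounded.

\section{Convergence to stable laws}

We now prove Theorem \ref{LT}. By (L), for each small $\eta>0$ there is $\varrho<1$ such that
\begin{equation}\label{contr}
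\E\Lip(\psi_{\te_k}\circ\dots\circ\psi_{\te_1})^\eta\le C\varrho^k .
\end{equation}
So $\nu$ is the only stationary law, the stationary chain $(X_k)$ is ergodic, and $\sum_k|X_k^x-X_k|<\infty$ a.s. We may therefore replace $S_n^x$ by $S_n=X_1+\dots+X_n$. Throughout, $t=1/a_n$.

\subsection{The tail of $W$}
The law of $W^*$ is stationary for the affine recursion $y\mapsto M^*y+I$ on matrices. The potential of $M^*$ is the image of $U$ under transposition. Section 4 used only the properties of $U$ found in Section 3, and it applies equally to matrix valued states. Thus $\P(\|W\|>\tau)\le Cu(\tau)$ for all $\tau>0$.

For $\al<2$, put $\L_n=U_{a_n}$ and $\Xi_n=n\P(tW\in\cdot)$. For $\al=2$, put
\[
\L_n=nt^2\int_1^{a_n}2\tau u(\tau)U_\tau\,d\tau,\qquad\Xi_n=nt^2\int_1^{a_n}2\tau\,\P(W/\tau\in\cdot)\,d\tau .
\]
In this case $\L_n$ is an average of the $U_\tau$, with weights that escape to infinity and have total mass tending to $1$. So its limit points are again homogeneous and invariant on both sides, with $\L(\|g\|>1)=1$. Since \eqref{goldie} is linear in $U_t$, Proposition \ref{tail} holds for such averages. By Karamata's theorem, $nu(a_n)\to0$ and $nt^2\to0$ when $\al=2$.

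Any subsequence has a further subsequence along which $\L_n\to\L$, and we work along it. Under (B) the whole sequence converges. Then $\Xi_n\to\Xi$, where $\Xi$ is homogeneous and right invariant. Let $\xi$ be its spherical part. For $v\in\R^d$ put
\[
H_v(x)=\int|\ip v{gx}|^\al\xi(dg),\qquad\text{so that }\ \E H_v(Mx)=H_v(x).
\]

We now choose the exponents of $m(r)=\min(r^\ga,r^{\ga'})$ as follows:
\[
(\ga,\ga')=(\al/2,1)\ \text{ if }\al<1,\qquad(1/2,2)\ \text{ if }\al=1,\qquad(1,2)\ \text{ if }\al>1 .
\]
For $\al<2$ take $q<\min(\ga',\al+\ga)$. For $\al=2$ take $q=2$ from now on. Then
\begin{equation}\label{domW}
n\,\E\,m(Rt\|W\|)\le CR^q,\qquad R\ge1 .
\end{equation}
For $\al<2$ this follows as \eqref{dom} did. For $\al=2$ it follows from $m(Rr)\le R^2m(r)$ and the definition of $a_n$.

\subsection{The expansion of one step}
Fix $v\in\R^d$. For $x\in\supp\nu$ write $z(x)=\psi(x)-Mx$, and put
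\[
h_n(x)=\E e^{it\ip v{WMx}},\qquad r_n(x)=\E\zeta(tWz(x)),
\]
\[
D_n(x)=n\,\E\big[e^{it\ip v{W\psi(x)}}-e^{it\ip v{WMx}}-i\ip v{\zeta(tWz(x))}\big].
\]
Since $I+WM$ has the law of $W$, we have $e^{it\ip vy}h_n(y)=\E e^{it\ip v{Wy}}$ for all $y$. Therefore
\begin{equation}\label{step}
\E\big[e^{it\ip v{\psi(x)}}h_n(\psi(x))\big]=h_n(x)+\Delta_n(x),\qquad\Delta_n=i\ip v{r_n}+\frac{D_n}n .
\end{equation}

With $A=t\ip v{WMx}$ and $B=t\ip v{Wz(x)}$, the bracket in $D_n$ equals
\[
\big(e^{iB}-1-i\ip v{\zeta(tWz(x))}\big)+(e^{iA}-1)(e^{iB}-1).
\]
Let $b=1+N$, $R=b+|Mx|$ and $\rho=t\|W\|$. The first term is $O(m(b\rho))$, and the second is $O(\min(1,R\rho)\min(1,b\rho))$. Both are $O((b/R)^\ga m(R\rho))$. By \eqref{domW},
\[
|D_n(x)|\le C\,\E[b^\ga R^{q-\ga}]\le\bar D(x):=C'(1+|x|)^{q-\ga},\qquad\nu(\bar D)<\infty .
\]

For $\al<2$, the convergence $\Xi_n\to\Xi$ and these bounds show that $D_n$ converges pointwise to a function $D$, with
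\begin{equation}\label{C}
C(v):=\nu(D)=\E\int\big[e^{i\ip v{g\psi(S)}}-e^{i\ip v{gMS}}-i\ip v{\zeta(gz(S))}\big]\Xi(dg).
\end{equation}

For $\al=2$, fix $y$ and let $F(g)=\ip v{gy}^2/\|g\|^2$. Then
\[
e^{it\ip v{Wy}}-1-it\ip v{Wy}=-\tfrac12F(W)\min(\rho,1)^2+O(\min(\rho,\rho^3)).
\]
The mean of the error term is $O(u(a_n))=o(1/n)$. Moreover,
\[
n\E\big[F(W)\min(\rho,1)^2\big]=nt^2\int_0^{a_n}2\tau\,\E[F(W);\|W\|>\tau]\,d\tau\to\tfrac12H_v(y).
\]
So again $D_n\to D$ pointwise, now with
\begin{equation}\label{C2}
C(v):=\nu(D)=-\tfrac14J(H_v).
\end{equation}
In all cases $\nu(|D_n-D|)\to0$. By the ergodic theorem, $n^{-1}\sum_{j<n}D_n(X_j)\to C(v)$ in $L^1$.

\subsection{The centering}
If $\al<1$, then $r_n=0$. Otherwise put $p=3/4$ for $\al=1$ and $p=1$ for $\al>1$. Then $p<\al$ and $|\zeta(y)-\zeta(y')|\le C|y-y'|^p$. Also $nt^{2p}\to0$, because $\liminf\tau^\al u(\tau)>0$. We have $\sup|r_n|\le Ct^p$ and $\nu(|1-h_n|)\le Ct^p$.

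For $x,x'\in\supp\nu$,
\[
|z(x)-z(x')|\le\min\big(2N,(\Lip(\psi)+\|M\|)|x-x'|\big).
\]
Since $p<\al$, H\"older's inequality gives $|r_n(x)-r_n(x')|\le Ct^p|x-x'|^\eta$ for small $\eta>0$. By \eqref{contr}, for $\nu$-a.e.\ $x$,
\[
|\E r_n(X_k^x)-\nu(r_n)|\le Ct^p\varrho^k\,\E|x-S|^\eta .
\]
Summing the covariances, we see that $\sum_{j<n}r_n(X_j)$ has variance $O(nt^{2p})=o(1)$. Its mean is $td_n$. Put $A_k=\sum_{j<k}\Delta_n(X_j)$. Then, for every $\al$,
\begin{equation}\label{An}
A_n-it\ip v{d_n}\to C(v)\quad\text{in probability.}
\end{equation}

We also have $|\Delta_n|\le2$ and $|\Delta_n|\le C\sup|r_n|+\min(C,\bar D/n)$, and $h_n\to1$ pointwise. The bounds above and dominated convergence give
\begin{equation}\label{err}
n\,\nu\big(|\Delta_n||1-h_n|+|\Delta_n|^2\big)\to0 .
\end{equation}

\subsection{An approximate martingale}
Put $Y_k=e^{it\ip v{S_k}-A_k}h_n(X_k)$. By \eqref{step},
\[
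\E(Y_{k+1}\mid X_0,\dots,X_k)-Y_k=e^{it\ip v{S_k}-A_{k+1}}\big(h_n+\Delta_n-h_ne^{\Delta_n}\big)(X_k).
\]
The last factor is $O(|\Delta_n||1-h_n|+|\Delta_n|^2)$.

Fix $K>\nu(\bar D)$ and let $T=\min\{k\ge0:\sum_{j\le k}\bar D(X_j)>Kn\}$. By the ergodic theorem, $\P(T<n)\to0$. On $\{k<T\}$ we have $|e^{-A_{k+1}}|\le e^K$. Hence $|Y_{n\wedge T}|\le e^K$, and \eqref{err} gives
\[
\E Y_{n\wedge T}=\E Y_0+o(1)=1+o(1).
\]
By \eqref{An}, and since $h_n(X_n)\to1$ in probability, $Y_{n\wedge T}-e^{it\ip v{S_n-d_n}-C(v)}\to0$ in probability. Therefore
\[
\E e^{i\ip v{S_n-d_n}/a_n}\to e^{C(v)} .
\]

\subsection{The limit laws}
The function $C$ is continuous, by dominated convergence. So $e^C$ is a characteristic function, and we have convergence in law along the subsequence. For $\al\ne1$, homogeneity of $\Xi$ gives $C(rv)=r^\al C(v)$ for $r>0$. For $\al=1$ it gives $C(rv)=rC(v)+i\ip v{b_r}$ for some $b_r\in\R^d$. Thus the limit is $\al$-stable. This proves (i) and (ii); the asymptotics of $a_n$ follow from $u(\tau)\sim c\tau^{-\al}$.

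Now assume (H5). By \eqref{C} and \eqref{C2}, $\Re C(v)=-c_\al J(H_v)$ with $c_\al>0$. By Lemma \ref{pos}, this vanishes only if $H_v\equiv0$, that is, if $g^*v=0$ for $\Xi$-a.e.\ $g$. Equivalently, the tail measure of $W^*v$ is zero.

The law of $W^*v$ is stationary for $y\mapsto M^*y+v$. Apply \eqref{mass} and Lemma \ref{pos} to this recursion, with
\[
H^*(y)=\int|g^*y|^\al\si(dg),\qquad Z^*=\{H^*=0\}\ne\R^d .
\]
We find that $\Re C(v)=0$ exactly when $W^*v$ is a.s.\ constant modulo $Z^*$. This means that
\begin{equation}\label{deg}
v\in y-M^*y+Z^*\quad\text{a.s., for some fixed }y .
\end{equation}

These $v$ form a subspace. Modulo $Z^*$, it is a linear image of the space of those $y$ for which $M^*y$ is a.s.\ constant. If it were all of $\R^d$, then $M^*$ would act on $\R^d/Z^*$ as a deterministic map. Then $H^*(\Pi_n^*y)=H^*(y)$ a.s.\ for all $n$ and $y$, which contradicts $\Pi_n\to0$.

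If $\Gamma$ is irreducible or $M$ is a similarity, then $Z^*=\{0\}$. For similarities, \eqref{deg} with $y\ne0$ would make $\|M\|$ constant, contrary to (H2). This proves (iii). \qed

\end{document}
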